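\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\mso}{\textsc{mso}}
\newcommand{\cmso}{\textsc{cmso}}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Pp}{\mathcal P}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Definable decompositions for bounded linear cliquewidth\\ via minimum cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Boja\'nczyk, Grohe and Pilipczuk that cliquewidth decompositions of bounded width can be produced by an \mso{} transduction on graphs of linear cliquewidth at most $k$. The proof replaces factorization forests by the submodularity of cut-rank, and the decompositions it produces have width $(4k+1)4^k$.
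\end{abstract}

\section{Introduction}\label{sec:intro}

A decomposition of bounded width presents a graph as a tree over a finite alphabet, and so allows tree automata to run on graphs. In the theory developed by Courcelle~\cite{Cou90,CE12}, every property \emph{definable} in monadic second-order logic (\mso), or in its extension \cmso{} with modular counting, is \emph{recognizable} by such automata. The converse is harder, because a formula sees only the graph and has to find a decomposition by itself. Boja\'nczyk and Pilipczuk~\cite{BP16} showed that this can be done for graphs of bounded treewidth, by means of an \mso{} transduction.

For dense graphs, the role of treewidth is played by cliquewidth~\cite{CO00}, and that of pathwidth by linear cliquewidth. Boja\'nczyk, Grohe and Pilipczuk~\cite{BGP21} proved that an \mso{} transduction can construct cliquewidth decompositions of bounded width for all graphs of linear cliquewidth at most~$k$. They read a linear decomposition as a product in a semigroup, map it to a finite semigroup that records connectivity in flips of the graph, and apply Simon's Factorization Forest Theorem~\cite{Sim90}. Idempotent products then require a long combinatorial analysis, and the induction requires several closure properties of transductions.

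This theorem has since been developed in several directions. Campbell et al.~\cite{CGKKO25} proved that recognizability equals definability for finitely representable matroids of bounded pathwidth. Geniet, Ghasemi and Kant\'e~\cite{GGK26} gave a simpler argument and a first-order transduction for tournaments, again using Simon's theorem. Kalampakas~\cite{Kal26} treated graphs of rankwidth two, using the result of~\cite{BGP21}. Very recently, Siebertz~\cite{Sie26} extended the theorem to all classes of bounded cliquewidth. His proof is based on tangles, and to combine pieces along a linear order it adapts the factorization argument of~\cite{BGP21}. So, to our knowledge, every existing proof for linear cliquewidth goes through that argument.

\subsection*{Our contribution.}
We give a new proof of the theorem of~\cite{BGP21}, stated below as Theorem~\ref{thm:main}. It uses no semigroups, flips or tangles, and it assumes nothing beyond elementary linear algebra. It also gives an explicit, single-exponential bound on the width of the output.

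The idea is to measure cuts by the rank of their adjacency matrix, and to look at all minimum cuts between the first and the last vertex of the linear decomposition. Once these two vertices are marked, the minimum cuts are definable in \mso. They are the downward closed sets of a quasi-order. We mark a longest chain in this quasi-order, cut the graph along the chain, and recurse into all the pieces at once. The main point is that this recursion has depth at most $3k+1$: in each piece, either the minimum cut has become larger, or more of the connectivity between its two sides bypasses the piece. Hence all the marks fit into $O(k)$ sets, which a transduction can guess.

Several ingredients are known. Cut-rank, and the passage from rank decompositions to cliquewidth decompositions, come from Oum and Seymour~\cite{OS06}. The description of minimum cuts by a quasi-order is classical~\cite{Bir37,PQ80}, as is the uncrossing of a decomposition with a minimum cut, see e.g.~\cite{GGW02}. Recursion into the layers between minimum cuts, where the minimum grows, is the idea behind the treewidth reduction of Marx, O'Sullivan and Razgon~\cite{MOR13}; a similar induction on cuts between tangles appears in~\cite{Sie26}. Definable laminar families are used to transduce decompositions in~\cite{CGKKK25,CK25,Kal26,Sie26}, and guessing labels and then filtering out wrong guesses is taken from~\cite{BGP21}. What we add is the splitting along a longest chain and the bound on the depth of the resulting recursion.

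\section{Preliminaries}\label{sec:prelim}

\subsection*{Graphs and cliquewidth.}
Graphs are finite, simple, undirected and nonempty. We write $[k]=\{1,\ldots,k\}$. We use the definitions of~\cite{BGP21}, which we now recall. A \emph{$k$-colored graph} is a graph with a map from its vertices to $[k]$. There are three kinds of operations on such graphs.
\begin{itemize}
\item \textbf{Constant}, given by $i\in[k]$, creates one vertex of color $i$.
\item \textbf{Recolor}, given by a map $[k]\to[k]$, applies this map to the color of every vertex.
\item \textbf{Join}, given by a set $S$ of pairs $\{i,j\}\subseteq[k]$ (where $i=j$ is allowed), has any number of unordered arguments. It forms their disjoint union, and makes two vertices from different arguments adjacent if the pair of their colors is in $S$.
\end{itemize}
A \emph{cliquewidth decomposition of width $k$} is a term over these operations, viewed as a labelled rooted tree. Its \emph{result} is the value of the term; the vertices of the result are the leaves of the tree.

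A graph has \emph{linear cliquewidth} at most $k$ if some $k$-coloring of it can be built, starting with no vertices, by a sequence of Recolor and \textbf{Add Vertex} operations. The latter is given by $i\in[k]$ and $I\subseteq[k]$. It creates a vertex of color $i$ and connects it to the existing vertices whose colors are in~$I$.

\subsection*{Logic and transductions.}
A graph is represented by its vertex set and adjacency relation, so \mso{} formulas quantify over vertices and sets of vertices. A decomposition is represented by its set of nodes, the child relation, and one unary predicate for each operation.

An \emph{\mso{} transduction} is a relation between structures obtained by composing finitely many steps of the following kinds.
\begin{itemize}
\item \emph{Coloring} adds an arbitrary unary predicate; we call this guessing.
\item \emph{Filtering} discards the structure unless it satisfies a given \mso{} sentence.
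\item \emph{Copying} replaces each element by a fixed number of numbered copies. The copies inherit the relations, and copies of the same element are linked.
\item \emph{Interpretation} replaces the relations by ones defined by given \mso{} formulas.
\item \emph{Universe restriction} keeps the elements that satisfy a given \mso{} formula.
\end{itemize}
Every element of an output is a copy of an element of the input, called its \emph{origin}.

\subsection*{Cut-rank.}
Let $G$ be a graph with vertex set $V$ and adjacency matrix $M$ over the field $\mathbb F_2$. We write $M[X,Y]$ for the submatrix with rows $X$ and columns $Y$. The \emph{cut-rank} of $X\subseteq V$ is
\[
\rho(X)=\rank M[X,V-X].
\]
The next two lemmas are standard, and we include their short proofs.

\begin{lem}\label{lem:rank}
For all $X,Y\subseteq V$ we have:
\begin{enumerate}[(a)]
\item $\rho(X)=\rho(V-X)$ \emph{(symmetry)};
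\item $\rho(X\cap Y)+\rho(X\cup Y)\leq\rho(X)+\rho(Y)$ \emph{(submodularity)};
\item $\rho(X-Y)\leq\rho(X)+\rho(Y)$.
\end{enumerate}
Moreover, for each $r\in\Nat$ the property $\rho(X)\leq r$ is expressible in \mso.
\end{lem}
\begin{proof}
Item (a) holds because $M$ is symmetric. For (b), let $W_X\subseteq\mathbb F_2^V$ be spanned by the unit vectors and the rows of $M$ that are indexed by $X$. Then $\dim W_X=|X|+\rho(X)$. Since $W_{X\cup Y}=W_X+W_Y$ and $W_{X\cap Y}\subseteq W_X\cap W_Y$, the dimension formula gives (b). Item (c) follows from (a) and (b), as $X-Y=X\cap(V-Y)$.

Finally, $\rho(X)\leq r$ says that $M[X,V-X]$ has a list of at most $r$ rows such that every row is the sum of a sublist. There are at most $2^r$ sublists, so this is a first-order property of $X$.
\end{proof}

A \emph{prefix} of a linearly ordered set is an initial segment of it, possibly empty or the whole set.

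\begin{lem}\label{lem:layout}
If $G$ has linear cliquewidth at most $k$, then $V$ has a linear order in which every prefix has cut-rank at most $k$.
\end{lem}
\begin{proof}
Order the vertices by their time of creation. Consider a moment at which exactly the vertices of a prefix $P$ exist. Two vertices that share a color at this moment share a color ever after, so they have the same neighbors in $V-P$. Hence $M[P,V-P]$ has at most $k$ distinct rows.
\end{proof}

\section{Main results}\label{sec:main}

\subsection*{Statement of the main result.}
Following~\cite{BGP21}, we ask for a transduction that is correct on every input and builds its tree on top of the input vertices.

\begin{defi}[Decomposer]
A \emph{width-$q$ decomposer} is an \mso{} transduction such that each of its outputs on any graph $G$ is a cliquewidth decomposition of width $q$, and sending the leaves to their origins is an isomorphism from the result (without colors) to $G$.
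\end{defi}

\begin{thm}\label{thm:main}
For every $k\in\Nat$ one can compute a decomposer of width $(4k+1)4^k$ that has at least one output on every graph of linear cliquewidth at most $k$.
\end{thm}

Apart from the explicit width, this is \cite[Theorem~3.3]{BGP21}. In that paper, the least size of a decomposer that has an output on $G$ is called the \emph{definable cliquewidth} of $G$. Since our decomposer depends only on $k$, definable cliquewidth is bounded in terms of linear cliquewidth.

\subsection*{Recognizability.}
The main application of the theorem is that a class of bounded linear cliquewidth is recognizable exactly when it is \cmso-definable \cite[Theorem~3.5]{BGP21}. The deduction given there uses only the statement of Theorem~\ref{thm:main}, so we do not repeat it.

\section{The proof strategy}\label{sec:strategy}

We first define the shape of the decomposition, and only then look for its labels. The shape is described by a family of vertex sets.

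\begin{defi}[Hierarchy]
A \emph{hierarchy} on a set $U\subseteq V$ is a family $\Ff$ of nonempty subsets of $U$ that contains $U$ and all its singletons, and in which any two sets are nested or disjoint. The \emph{children} of $X\in\Ff$ are the maximal members of $\Ff$ strictly contained in $X$; they partition $X$ if $|X|\geq2$. The hierarchy has \emph{rank at most $r$} if for each $X\in\Ff$, every union of children of $X$ has cut-rank at most $r$ in $G$.
\end{defi}

The first lemma carries the main difficulty. It says that a hierarchy of small rank is definable, and that its members can be named by vertices.

\begin{lem}[Hierarchy Lemma]
Given $k$, one can compute \mso{} formulas $\varphi_1(u,v),\ldots,\varphi_m(u,v)$ with set parameters, where $\varphi_1$ is $u=v$, such that the following holds. In every graph of linear cliquewidth at most $k$, the parameters can be chosen so that the nonempty sets among
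\[
F_j(v)=\{u\in V:\varphi_j(u,v)\},\qquad v\in V,\ j\in[m],
\]
form a hierarchy on $V$ of rank at most $2k$.
\end{lem}

The \emph{skeleton} of a hierarchy $\Ff$ is the rooted tree with two nodes $X$ and $X^+$ for each $X\in\Ff$. The only child of the node $X^+$ is the node $X$. The children of the node $X$ are the nodes $Y^+$, where $Y$ ranges over the children of $X$ in $\Ff$. A \emph{$q$-labelling} of the skeleton assigns operations on $q$-colored graphs to its nodes: a Constant to each leaf $\{v\}$, a Join to each other node $X$, and a Recolor to each node $X^+$. It is \emph{correct} if its result is $G$, where the leaf $\{v\}$ is identified with~$v$.

\begin{lem}[Labelling Lemma]
The skeleton of a hierarchy on $V$ of rank at most $r$ has a correct $q$-labelling for $q=(2r+1)2^r$.
\end{lem}

We prove the Labelling Lemma in Section~\ref{sec:label} and the Hierarchy Lemma in Section~\ref{sec:hier}. The labelling need not be constructed by formulas, since it can be guessed and verified.

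\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the formulas from the Hierarchy Lemma and let $q=(4k+1)4^k$. Call the pair $(v,j)$ a \emph{name} of the set $F_j(v)$. The transduction works as follows.
\begin{enumerate}
\item Guess the parameters and add the relations defined by $\varphi_1,\ldots,\varphi_m$ to the graph. Check by filtering that the nonempty sets $F_j(v)$ form a hierarchy $\Ff$ on $V$.
\item Make $2m$ copies of each vertex $v$, denoted $(v,j)$ and $(v,j)^+$ for $j\in[m]$. Guess a set of names, and check that it consists of exactly one name of each member of $\Ff$, the name of $\{v\}$ being $(v,1)$. If $(v,j)$ is the chosen name of $X$, then $(v,j)$ and $(v,j)^+$ serve as the nodes $X$ and $X^+$. Inclusion between named sets is definable, so we can interpret the child relation of the skeleton.
\item Guess a $q$-labelling of the skeleton, and check by filtering that it is correct.
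\item Remove the unused copies and the auxiliary relations.
\end{enumerate}
The check in step~3 is expressible in \mso. Indeed, the color that a leaf has in the result of the subterm at a given ancestor is defined by quantifying over an assignment of colors to the nodes of the path between them, and checking it against the labels. Two leaves are adjacent in the result exactly when the Join at their lowest common ancestor lists the pair of colors they have there. We compare this with the adjacency of their origins.

The checks ensure that the transduction is a decomposer. If the input has linear cliquewidth at most $k$, then the two lemmas provide guesses that pass all of them.
\end{proof}

\section{Proof of the Labelling Lemma}\label{sec:label}

For binary trees, the Labelling Lemma is essentially the conversion of rank decompositions into cliquewidth decompositions from~\cite{OS06}; see~\cite{BO24} for related results on trees of unbounded degree. The only additional issue is that a single Join has to create the edges between all the children of a node. The following lemma provides the colors for it.

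\begin{lem}\label{lem:colors}
Let $\Pp$ be a partition of $V$ such that every union of parts has cut-rank at most $r$. Then there is a coloring $\chi$ of $V$ with at most $(2r+1)2^r$ colors such that, for $u$ and $v$ in different parts, $M[u,v]$ depends only on $\chi(u)$ and $\chi(v)$.
\end{lem}
\begin{proof}
Choose a largest invertible square submatrix $M[X,Y]$, possibly empty, such that no part meets both $X$ and $Y$. The union of the parts meeting $X$ is disjoint from $Y$, so $|X|=|Y|\leq r$. Let $N$ be the union of the parts that avoid $X\cup Y$. Call $N$ and the at most $2r$ remaining parts \emph{regions}. The color of a vertex consists of its region and its set of neighbors outside that region. A region has cut-rank at most $r$, so it uses at most $2^r$ colors.

Let $u,v$ be in different parts, let $u',v'$ be in different parts, and suppose that $\chi(u)=\chi(u')$ and $\chi(v)=\chi(v')$. If $u$ and $v$ are in different regions, then $M[u,v]=M[u',v]=M[u',v']$. Otherwise all four vertices are in $N$. Then no part meets both $X\cup\{u\}$ and $Y\cup\{v\}$, so $M[X\cup\{u\},Y\cup\{v\}]$ is singular by maximality. This means that
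\[
M[u,v]=M[u,Y]\cdot M[X,Y]^{-1}\cdot M[X,v],
\]
where the right side is $0$ if $X=Y=\emptyset$. The same formula holds for $u',v'$. The two right sides are equal, because $X\cup Y$ lies outside $N$.
\end{proof}

\begin{proof}[Proof of the Labelling Lemma]
By induction on $|X|$, we label the subtree at the node $X$ so that its result is the induced subgraph $G[X]$, colored so that vertices of equal color have the same neighbors outside $X$. If $X$ is a singleton, any Constant will do.

Otherwise, partition $V$ into the children of $X$ and, if it is nonempty, the set $V-X$. A union of parts is a union of children or the complement of one, so Lemma~\ref{lem:colors} gives a coloring $\chi\colon V\to[q]$. Let $Y$ be a child of $X$. For each color that occurs in the result at $Y$, pick a vertex $y\in Y$ of this color, and let the Recolor at $Y^+$ send the color to $\chi(y)$. In this way each $u\in Y$ receives the color $\chi(u^*)$ of a vertex $u^*\in Y$ that has the same neighbors outside $Y$ as $u$.

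If $u$ and $v$ lie in different children, then $M[u,v]=M[u^*,v]=M[u^*,v^*]$, and this depends only on the new colors of $u$ and $v$. So one Join creates exactly the missing edges of $G[X]$. If $u,v\in X$ have the same new color and $z\notin X$, then $M[u,z]=M[u^*,z]=M[v^*,z]=M[v,z]$. This completes the induction. The root $V^+$ gets the identity recoloring.
\end{proof}

\section{Proof of the Hierarchy Lemma}\label{sec:hier}

Fix a graph of linear cliquewidth at most $k$ and an order on $V$ as in Lemma~\ref{lem:layout}. The words \emph{first}, \emph{last} and \emph{prefix} refer to this order and to its restrictions to subsets of $V$. The formulas will have no access to the order; we use it only to choose their parameters.

\subsection{Setup}

An instance of our recursion is a set $A$ that remains to be decomposed, together with a division of the other vertices into those to its left and those to its right.

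\begin{defi}[Window]
A \emph{window} is a triple $w=(L,A,R)$ of disjoint sets with union $V$ such that $A\neq\emptyset$ and
\[
\rho(L\cup P)\leq k\qquad\text{for every prefix $P$ of $A$.}
\]
We call $A$ the \emph{middle} of $w$. The window is \emph{trivial} if $|A|=1$.
\end{defi}

For example, $(\emptyset,V,\emptyset)$ is a window. In general, the three sets need not be intervals of the order. Taking $P=\emptyset$ and $P=A$ shows that $\rho(L)\leq k$ and $\rho(R)\leq k$.

Until Section~\ref{sec:finish}, fix a nontrivial window $w=(L,A,R)$, and let $s$ and $t$ be the first and the last vertex of $A$. For $X\subseteq A$ put $\cost(X)=\rho(L\cup X)$. A \emph{cut} of $w$ is a set $X\subseteq A$ with $s\in X$ and $t\notin X$. Let $\mu(w)$ be the least cost of a cut, and call the cuts of this cost \emph{minimum}. The prefix $\{s\}$ is a cut, so $0\leq\mu(w)\leq k$.

\subsection{Minimum cuts}

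We show that the region between two nested minimum cuts is again a window. If $X$ is a cut and $D$ is a minimum cut, then $X\cap D$ and $X\cup D$ are cuts, so each costs at least $\mu(w)$. By submodularity, their costs sum to at most $\cost(X)+\mu(w)$. Therefore
\begin{equation}\label{eq:uncross}
\cost(X\cap D)\leq\cost(X)\qquad\text{and}\qquad\cost(X\cup D)\leq\cost(X).
\end{equation}

Define a quasi-order on $A$ by
\[
u\preceq v\quad\iff\quad\text{every minimum cut that contains $v$ also contains $u$.}
\]
We write $u\prec v$ if $u\preceq v$ and $v\not\preceq u$. A \emph{class} is an equivalence class of the relation ``$u\preceq v$ and $v\preceq u$'', and a \emph{downset} is a subset of $A$ that is downward closed under $\preceq$. Note that $s\preceq v\preceq t$ for all $v\in A$, and that $s\prec t$.

\begin{lem}\label{lem:downsets}
The downsets are exactly $\emptyset$, $A$ and the minimum cuts. In particular, every downset has cost at most $k$.
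\end{lem}
\begin{proof}
The listed sets are downsets by definition, and by~\eqref{eq:uncross} they form a family closed under union and intersection. The set $\{u:u\preceq v\}$ is the intersection of the members of this family that contain $v$, and every downset is a union of such sets.
\end{proof}

For downsets $D\subsetneq D'$, let
\[
w[D,D']=\bigl(L\cup D,\ D'-D,\ R\cup(A-D')\bigr).
\]

\begin{lem}\label{lem:sub}
The triple $w'=w[D,D']$ is a window. If it is nontrivial, then $\mu(w')\geq\mu(w)$, and this inequality is strict when $D'-D$ is a class.
\end{lem}
\begin{proof}
Every prefix of $D'-D$ has the form $P\cap(D'-D)$ for a prefix $P$ of $A$. So we must show that $(P\cap D')\cup D$ has cost at most $k$. If $P$ is $\emptyset$ or $A$, then this set is a downset. Otherwise $P$ is a cut of cost at most $k$. Since $D'$ is $A$ or a minimum cut, and $D$ is $\emptyset$ or a minimum cut, \eqref{eq:uncross} shows that neither the intersection nor the union increases the cost.

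Now let $X$ be a minimum cut of $w'$, so that $\cost(D\cup X)=\mu(w')$. We have $s\in D'$ and $t\notin D$. If $s\notin D$, then $s$ is the first vertex of $D'-D$, so $s\in X$. If $t\in D'$, then $t$ is the last vertex of $D'-D$, so $t\notin X$. Hence $D\cup X$ is a cut of $w$, and $\mu(w')\geq\mu(w)$. If $D'-D$ is a class, then $D\cup X$ splits this class. It is then not a downset, and so not a minimum cut of $w$.
\end{proof}

\subsection{Splitting a window}

Lemma~\ref{lem:sub} suggests recursing into the classes. But we would then have to arrange all the classes in a definable tree, and $\preceq$ orders them only partially. Instead we use the classes along one chain, and postpone most of the others to later rounds.

Choose a longest chain
\[
s=c_0\prec c_1\prec\cdots\prec c_p=t
\]
and call it the \emph{spine} of $w$. Let $D_i=\{v:v\prec c_i\}$ and $E_i=\{v:v\preceq c_i\}$. No vertex lies strictly between two consecutive vertices of the spine. In particular $E_0=D_1$, and we have a chain of downsets
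\begin{equation}\label{eq:chain}
\emptyset=D_0\subsetneq E_0=D_1\subsetneq E_1\subseteq D_2\subsetneq E_2\subseteq\cdots\subseteq D_p\subsetneq E_p=A.
\end{equation}
Its successive differences are the classes $C_i=E_i-D_i$ of the spine vertices, for $0\leq i\leq p$, and the \emph{gaps} $B_i=D_{i+1}-E_i$, for $1\leq i<p$. See Figure~\ref{fig:spine}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt},>=stealth]
\draw[rounded corners,fill=black!8] (1.65,0.5) rectangle (2.35,1.75);
\draw[rounded corners,fill=black!8] (5.05,-1.5) rectangle (6.95,-0.9);
\node at (2.75,1.6) {$B_1$};
\node at (7.35,-1.3) {$B_3$};
\node[v,label=left:{$s=c_0$}] (c0) at (0,0) {};
\node[v,label=below:{$c_1$}] (c1) at (2,0) {};
\node[v,label=above:{$c_2$}] (c2) at (4,0) {};
\node[v,label=above:{$c_3$}] (c3) at (6,0) {};
\node[v,label=right:{$c_4=t$}] (c4) at (8,0) {};
\node[v] (a) at (2,0.8) {};
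\node[v] (b) at (2,1.45) {};
\node[v] (x) at (5.4,-1.2) {};
\node[v] (y) at (6.6,-1.2) {};
\foreach \p/\q in {c0/c1,c1/c2,c2/c3,c3/c4} \draw[->,very thick] (\p)--(\q);
\foreach \p/\q in {c0/a,c0/b,a/c2,b/c2,c1/x,x/y,y/c4} \draw[->] (\p)--(\q);
\end{tikzpicture}
\caption{A spine and its gaps, schematically. Dots are classes, and arrows generate $\prec$. The gap $B_2$ is empty.}\label{fig:spine}
\end{figure}

The first gap, which exists if $p\geq2$, has a special property:
\begin{equation}\label{eq:flat}
\text{$E_1\cup Y$ is a downset for every union $Y$ of classes contained in $B_1$.}
\end{equation}
Indeed, if $u\prec v$ and $v\in B_1$, then $u\in E_0$, since otherwise $c_0\prec u\prec v\prec c_2$ would give a longer chain than the spine.

The \emph{pieces} of $w$ are the following windows:
\begin{enumerate}[(i)]
\item $w[D_i,E_i]$, with middle $C_i$, for $0\leq i\leq p$;
\item $w[E_1,E_1\cup C]$, with middle $C$, for each class $C\subseteq B_1$ (if $p\geq2$);
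\item $w[E_i,D_{i+1}]$, with middle $B_i$, for each $i$ with $2\leq i<p$ and $B_i\neq\emptyset$.
\end{enumerate}
Their middles partition $A$.

\subsection{Measuring progress}

In pieces of types (i) and (ii) the value $\mu$ grows. For a piece of type (iii), the intuition is that the spine passes from its left side to its right side without entering its middle. To measure this, define for disjoint $X,Y\subseteq V$
\[
\beta(X,Y)=\rho(X)+\rho(Y)-\rho(X\cup Y).
\]
This is the analogue of mutual information for $\rho$. It is nonnegative by submodularity. It is also monotone in each argument: if $X\subseteq X'$ and $X'$ is disjoint from $Y$, then $\beta(X,Y)\leq\beta(X',Y)$ is the submodular inequality for the sets $X'$ and $X\cup Y$.

The \emph{potential} of the nontrivial window $w=(L,A,R)$ is $\mu(w)+\beta(L,R)$. Since each of $\mu(w)$, $\rho(L)$ and $\rho(R)$ is at most $k$, the potential is an integer between $0$ and $3k$.

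\begin{lem}[Progress Lemma]
Every nontrivial piece of $w$ has larger potential than $w$.
\end{lem}
\begin{proof}
Let $w'=(L',A',R')$ be such a piece. We have $\mu(w')\geq\mu(w)$ by Lemma~\ref{lem:sub}, and $\beta(L',R')\geq\beta(L,R)$ because $L'\supseteq L$ and $R'\supseteq R$. For types (i) and (ii) the middle $A'$ is a class, so the first inequality is strict.

Suppose that $w'=w[E_i,D_{i+1}]$ with $2\leq i<p$. We show that the second inequality is strict. No vertex lies strictly between $c_i$ and $c_{i+1}$, so $D_{i+1}-C_i$ is a downset. The downsets
\[
E_0,\qquad D_{i+1},\qquad D_{i+1}-C_i
\]
contain $s$ but not $t$, so they are minimum cuts. The set $E_0\cup C_i$ is also a cut, as $i<p$. It contains $c_i$ but not $c_1$, as $i\geq2$, so it is not a downset and hence not a minimum cut.

Put $K=L\cup E_0$, and note that $R'$ is the complement of $L\cup D_{i+1}$. By symmetry of $\rho$, what we know about the four cuts reads
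\[
\rho(K)=\rho(R')=\rho(C_i\cup R')=\mu(w)<\rho(K\cup C_i).
\]
Hence $\beta(K\cup C_i,R')-\beta(K,C_i\cup R')=\rho(K\cup C_i)-\mu(w)>0$. By monotonicity,
\[
\beta(L',R')\ \geq\ \beta(K\cup C_i,R')\ >\ \beta(K,C_i\cup R')\ \geq\ \beta(L,R).\qedhere
\]
\end{proof}

\subsection{Completing the proof of the Hierarchy Lemma}\label{sec:finish}

We now run the recursion. The only window of \emph{depth} $0$ is $(\emptyset,V,\emptyset)$, and the windows of depth $d+1$ are the pieces of the nontrivial windows of depth $d$. Windows of equal depth have disjoint middles. By the Progress Lemma, a nontrivial window of depth $d$ has potential at least $d$, and so $d\leq3k$.

For a window $w$ of the recursion, with middle $A$, define a family $\Ff_w$ as follows. If $w$ is trivial, then $\Ff_w=\{A\}$. Otherwise $\Ff_w$ consists of the nonempty sets in the chain~\eqref{eq:chain} and the members of $\Ff_{w'}$ for all pieces $w'$ of $w$.

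\begin{lem}\label{lem:hier}
The family $\Ff_w$ is a hierarchy on $A$ of rank at most $2k$.
\end{lem}
\begin{proof}
This is clear if $w$ is trivial. Otherwise, by induction we have hierarchies of rank at most $2k$ on the middles of the pieces, and these middles partition $A$. The set $E_0=D_1=C_0$ is one of the middles. Each later set in~\eqref{eq:chain} either equals its predecessor, or is the disjoint union of its predecessor and some middles:
\[
E_i=D_i\cup C_i\ \ (i\geq1),\qquad D_2=E_1\cup\bigcup\{\text{classes in }B_1\},\qquad D_{i+1}=E_i\cup B_i\ \ (i\geq2).
\]
Adding these sets one at a time therefore gives a hierarchy on $A$, in which the children of each new set are as displayed. In each case a union of children has the form $D'-D$ for downsets $D\subseteq D'$; for $D_2$ this follows from~\eqref{eq:flat}. By Lemmas~\ref{lem:rank}(c) and~\ref{lem:downsets},
\[
\rho(D'-D)\leq\rho(L\cup D')+\rho(L\cup D)\leq2k.\qedhere
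\]
\end{proof}

\begin{proof}[Proof of the Hierarchy Lemma]
Let $\Ff$ be the family of the window of depth $0$. By Lemma~\ref{lem:hier}, it is a hierarchy on $V$ of rank at most $2k$, and it remains to define it. For each $d\in\{0,\ldots,3k\}$ we use three parameters $\mathit{First}_d$, $\mathit{Last}_d$ and $\mathit{Spine}_d$. They collect, respectively, the vertices $s$, the vertices $t$, and the spine vertices of all nontrivial windows of depth $d$.

By induction on $d\leq3k$, we write a formula $\omega_d(L,A)$ saying that $(L,A,V-(L\cup A))$ is a window of depth $d$. The formula $\omega_0$ says that $L=\emptyset$ and $A=V$. Suppose that $\omega_d(L,A)$ holds and $|A|\geq2$. Since the middles at depth $d$ are disjoint, intersecting the three parameters with $A$ recovers $s$, $t$ and the spine of this window. A cut $X$ is minimum if and only if for some $r\in\{0,\ldots,k\}$ we have $\rho(L\cup X)=r$ and no cut $Y$ has $\rho(L\cup Y)<r$. This is expressible in \mso{} by Lemma~\ref{lem:rank}, and hence so is $\preceq$. The spine is linearly ordered by $\prec$, so a formula can refer to $c_1$, to $c_2$, and to the successor of a spine vertex. The list (i)--(iii) thus translates into a formula $\pi_d(L,A,L',A')$ saying that $L',A'$ describe a piece of the window described by $L,A$. We put
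\[
\omega_{d+1}(L',A')\ =\ \exists L\,\exists A\ \bigl(\omega_d(L,A)\wedge|A|\geq2\wedge\pi_d(L,A,L',A')\bigr).
\]

Finally, take the formula $u=v$, and for each $d\leq3k$ two more formulas. They say that $v\in\mathit{Spine}_d$ and that $u\prec v$, respectively $u\preceq v$, in the window of depth $d$ whose middle contains $v$. The nonempty sets that these formulas define are the singletons and the nonempty sets $D_i$ and $E_i$ of all nontrivial windows of the recursion. These are exactly the members of $\Ff$. The formulas depend only on $k$ and can be computed from it.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:concl}

We have shown that $3k+1$ rounds of splitting along minimum cuts give a definable decomposition of any graph of linear cliquewidth at most $k$. The assumption was used only through Lemma~\ref{lem:layout}, whose conclusion says that the graph has linear rankwidth at most $k$. So the same decomposer works for all such graphs.

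Section~\ref{sec:hier} uses little about $\rho$: it takes values in $\Nat$, it is symmetric and submodular, and each condition $\rho(X)\leq r$ is expressible in \mso. As a consequence, the proof also covers directed graphs, about which~\cite{BGP21} asks. There one takes $\rho(X)=\rank M[X,V-X]+\rank M[V-X,X]$. This function is symmetric by definition, and the proofs of submodularity and definability apply to each summand. The bound in Lemma~\ref{lem:layout} becomes $2k$. A Join now lists ordered pairs of colors, and in Section~\ref{sec:label} one records both the in-neighbors and the out-neighbors of a vertex.

Our argument does not give the theorem of Siebertz~\cite{Sie26} for bounded cliquewidth, because it relies on a linear order to supply the vertices $s$ and $t$. It would be interesting to know whether that theorem has a comparably short proof.

\end{document}
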